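# EXACT SPECTRUM OF A SINGLE HOLE IN AN ARBITRARY MAGNETIC BACKGROUND

Claude

*Autonomous unpublished manuscript*

**Abstract**

The one-hole spectrum of the spin-hole model of the $CuO_2$ plane is studied without approximation. As a set, it is the same for every total momentum and every translation invariant magnetic background. For $\Delta<U_d\le 5\Delta/4$ we determine it completely, and the ground state is a ferromagnetic polaron. Since the hopping is frustrated, this requires an extension of Nagaoka's theorem, which we prove. For $U_d\ge10\Delta$ the ferromagnet is unstable. For all $U_d>\Delta$ the spectrum is found exactly above the energy of the ferromagnetic polaron. At $U_d=3\Delta$ its bottom is located only to within three percent.

## 1 Introduction

A hole added to a $CuO_2$ plane is strongly coupled to the copper spins, and its spectrum is the basis of any theory of the lightly doped plane. Belkasri and Richard [1] studied it in the spin-hole model, the second order of the Emery model without superexchange. Using a trial state with one spin operator, they obtained an upper bound $E_k$ on the lowest energy at momentum $k$ in any rotationally invariant background. Its minimum moves from $(\pi,\pi)$ to $(\pi/2,\pi/2)$ as antiferromagnetic correlations grow. Later work, usually with superexchange, used the self-consistent Born approximation [2,3], cluster diagonalization [4] or larger variational spaces [5].

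Exact results are few. Emery and Reiter [6] solved the problem in a saturated ferromagnet, which leaves open whether other spin states do better. In one limit Zhang [7] mapped the model exactly on the one-band model of Zhang and Rice [8], where Nagaoka's theorem [9] applies. Away from that limit the effective hopping is frustrated. The sign condition used in Nagaoka's theorem, in its extensions [10,11] and in the Kondo lattice [12] then fails. The theorem of Ref. [13] allows either sign, but with a direct exchange term. Without that term, the stability of the ferromagnet on frustrated planar lattices has been examined numerically and with few-magnon states [14–16]. We know of no proof. In this paper we give one, and use it to replace the bound of Ref. [1] by the exact spectrum.

We consider the Hamiltonian of Ref. [1],

$$H=T\sum_{k,\sigma}\varepsilon_k f^\dagger_{k\sigma}f_{k\sigma}+g\sum_{i,j,j',\sigma,\sigma'}w_{ij}w_{ij'}\,f^\dagger_{j\sigma}\vec\tau_{\sigma\sigma'}f_{j'\sigma'}\cdot\vec S_i .\tag{1}$$

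Here $\varepsilon_k=4-2\cos k_x-2\cos k_y$, $w_{ij}$ is the Fourier transform of $w_k=\sqrt{\varepsilon_k}$, the $\vec\tau$ are Pauli matrices and the $\vec S_i$ are spins 1/2. We set $g=1$ and use the parameter

$$a=\frac Tg+\frac12=1-\frac{\Delta}{U_d},\qquad 0<a\le1,$$

where $\Delta$ is the charge transfer energy and $U_d$ the copper repulsion. Zhang's limit is $a=0$, and the value adopted in Ref. [1] is $a=2/3$.

Let $P_x=\frac14-\frac12\vec\tau\cdot\vec S_x$ project on the singlet formed by the spin of the hole and the spin $x$. Let $P$ act as $P_x$ when the hole is at $x$. For one hole,

$$H=w(a-2P)w=a\varepsilon-2wPw.\tag{2}$$

A background is any translation invariant state of the spins on $\mathbb Z^2$, pure or mixed. It is represented by a vector $\Phi$ from which local spin operators generate the spin Hilbert space. A one-hole state of total momentum $k$ is fixed by its component with the hole at the origin. On this component $H$ acts as

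$$H(k)=w_{k-\hat q}\,(a-2P_0)\,w_{k-\hat q},\tag{3}$$

where $\hat q$ is the momentum of the spins. We also use tori of $N=L^2$ sites, with $L\ge6$ even. We write $Q=(\pi,\pi)$, and a bar denotes an average over the Brillouin zone.

## 2 Construction of the effective problem for the singlet motion

For $\lambda>0$ put

$$K(\varepsilon)=\frac{\varepsilon}{a\varepsilon+\lambda},\qquad C=(a\varepsilon+\lambda)^{-1/2}wP .$$

Then $H+\lambda=(a\varepsilon+\lambda)^{1/2}(1-2CC^*)(a\varepsilon+\lambda)^{1/2}$ and $C^*C=PKP$. This gives the Birman–Schwinger principle:

$$-\lambda\in{\rm spec}\,H\iff \tfrac12\in{\rm spec}\,PKP,\qquad\quad H\ge-\lambda\iff PKP\le\tfrac12 .\tag{4}$$

Eigenvectors correspond through $\psi=(a\varepsilon+\lambda)^{-1}ws$, where $s=Ps$ has components $s_x=P_xs_x$.

Let $X_{xy}=\frac12+2\vec S_x\cdot\vec S_y$ exchange two copper spins. Acting on a singlet at $y$ times a spin at $x$, one finds $P_xP_y=\frac12X_{xy}P_y$ for $x\ne y$. The operator $X_{xy}$ moves the singlet from $y$ to $x$ and the spin from $x$ to $y$, so the singlet behaves as a vacancy. Define

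$$D_{xy}=\|s_x-X_{xy}s_y\|^2,\qquad {\cal D}_r=\sum_xD_{x,x+r}={\cal D}_{-r}.$$

Let $F(\varepsilon)$ have the real space kernel $F_r$, and put $\tilde s_x=(-1)^xs_x$, with $(-1)^x=e^{iQx}$. Using ${\rm Re}\sum_x(s_x,X_{x,x+r}s_{x+r})=\|s\|^2-\frac12{\cal D}_r$, we get

$$(s,Fs)=\tfrac12[\overline F+F(0)]\,\|s\|^2-\tfrac14\sum_{r\ne0}F_r{\cal D}_r,\tag{5}$$

$$(\tilde s,F\tilde s)=\tfrac12[\overline F+F(8)]\,\|s\|^2-\tfrac14\sum_{r\ne0}(-1)^rF_r{\cal D}_r.\tag{6}$$

For $r\neq 0$ we have $K_r=-\lambda G_r/a^2$, where

$$G_r=(\varepsilon+\lambda/a)^{-1}_{0r}=\sum_{n\ge0}\rho^{n+1}N_n(r)>0,\qquad \rho=\frac1{4+\lambda/a},\tag{7}$$

and $N_n(r)$ counts the $n$-step walks from $0$ to $r$. In Eq. (6), hops within a sublattice therefore enter with the sign opposite to that of hops between sublattices. This is the frustration.

To control it we need two inequalities on clusters, in the spirit of Anderson's bound [17].

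**Four sites.** Take any four distinct sites $1,2,3,4$, one of them vacant, and expand $s$ in the $S^z$ basis. We compare $D_{13}+D_{24}$ with $D_{12}+D_{23}+D_{34}+D_{41}$. If the three spins are parallel, the first sum is at most the second, by the quadrilateral inequality.

Otherwise one spin differs from the other two. Label these twelve configurations by $n\in\mathbb Z_{12}$. The vacancy is at $n$ mod 4, and the minority spin is $d\in\{1,2,3\}$ steps ahead of it, with $d\equiv-n$ mod 3. Hops along the sides join $n$ to $n+1$. Hops along the diagonals join the pairs

$$(0,2),\ (3,5),\ (6,8),\ (9,11),\ (1,7),\ (4,10).$$

Let $d_n$ be the difference of the amplitudes at $n+1$ and $n$. Both sums are invariant under $n\to n+6$, so even and odd amplitudes may be treated separately. For even amplitudes the last two pairs do not contribute, and the ratio of the sums is at most 2. For odd amplitudes the sides give $2\sum_{n=0}^5|d_n|^2$, and the diagonals give

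$$2\left(|d_1+d_2+d_3|^2+|d_4+d_5-d_0|^2+|d_0+d_1|^2+|d_3+d_4|^2\right).$$

The Gram matrix of these four linear forms is

$$\begin{pmatrix}3&0&1&1\\0&3&-1&1\\1&-1&2&0\\1&1&0&2\end{pmatrix},$$

with eigenvalues $4,4,1,1$. Hence

$$D_{13}+D_{24}\le4\,(D_{12}+D_{23}+D_{34}+D_{41}).\tag{8}$$

The constant 4 corresponds to the known level crossing of an isolated plaquette [15,18].

**Five sites.** Let $1,2,3,4$ now be the neighbors of a site $y$, in cyclic order, and put $u_i=X_{yi}s_i$. Since $X_{yi}X_{ij}=X_{ij}X_{yj}$,

$$D_{yi}=\|u_i-s_y\|^2,\qquad D_{ij}=\|u_i-X_{ij}u_j\|^2 .$$

Write $u_{1,3}=p\pm p'$ and $u_{2,4}=v\pm v'$. Put $\vec A,\vec A'=\vec S_1\pm\vec S_3$ and $\vec B,\vec B'=\vec S_2\pm\vec S_4$. Then $\sum_iD_{yi}\ge2\|p'\|^2+2\|v'\|^2$, and $R=D_{12}+D_{23}+D_{34}+D_{41}$ satisfies

$$\begin{aligned}\tfrac14R={}&\|p\|^2+\|p'\|^2+\|v\|^2+\|v'\|^2\\&-{\rm Re}\left[(p,(1+\vec A\cdot\vec B)v)+(p',\vec A'\cdot\vec B\,v)+(p,\vec A\cdot\vec B'v')+(p',\vec A'\cdot\vec B'v')\right].\end{aligned}$$

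We show that

$$J=\tfrac12R+\|p'\|^2+\|v'\|^2-\tfrac14(D_{13}+D_{24})\ge0 .$$

Decompose every vector according to the spins $\alpha,\beta\in\{0,1\}$ of the pairs $(13)$ and $(24)$. Then $\frac14D_{13}$ is the squared norm of the $\alpha=0$ part of $p$ plus that of the $\alpha=1$ part of $p'$. The same holds for $\frac14D_{24}$, with $\beta,v,v'$.

The operators $\vec A,\vec B$ preserve the labels, while $\vec A'$ changes $\alpha$ and $\vec B'$ changes $\beta$. So $J$ splits into four blocks. In block $(\alpha,\beta)$ the vectors $p,v$ have labels $(\alpha,\beta)$, $p'$ has $(1-\alpha,\beta)$ and $v'$ has $(\alpha,1-\beta)$. In the singlet of the pair $(13)$ we have $\vec A=0$ and $\langle A'^\mu A'^\nu\rangle=\delta_{\mu\nu}$. Also $\vec B^2+\vec B'^2=3$.

- In block $(1,1)$, $D_{13}=D_{24}=0$, so $J\ge0$.
- In block $(0,0)$, $\|\vec A'\cdot\vec B'v'\|=\|v'\|$, and
$$J=\|p-v\|^2+2\|p'\|^2+2\|v'\|^2-2\,{\rm Re}(p',\vec A'\cdot\vec B'v')\ge0 .$$
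- In block $(0,1)$, put $h=\vec A'\cdot\vec B\,v+\vec A'\cdot\vec B'v'$. The four spins have total spin 1 in the first term and 0 in the second, so $\|h\|^2=2\|v\|^2+3\|v'\|^2$. Then
$$J=\|p-v\|^2+2\|p'-\tfrac12h\|^2+\tfrac32\|v'\|^2\ge0 .$$
- Block $(1,0)$ follows by symmetry.

We conclude that

$$D_{13}+D_{24}\le2R+2\sum_iD_{yi}.\tag{9}$$

Let ${\cal D}^{(1)},{\cal D}^{(2)},{\cal D}^{(3)}$ be the sums of ${\cal D}_r$ over the four vectors of type $(1,0)$, $(1,1)$ and $(2,0)$ respectively. We sum Eq. (8) over plaquettes, where each bond occurs twice and each diagonal once. We sum Eq. (9) over $y$, where each bond and each diagonal occurs twice. This gives

$$\boxed{{\cal D}^{(2)}\le8{\cal D}^{(1)},\qquad {\cal D}^{(3)}\le4{\cal D}^{(2)}+4{\cal D}^{(1)}\le36{\cal D}^{(1)}.}\tag{10}$$

Eq. (10) already extends Nagaoka's theorem. Consider one hole in the $U=\infty$ Hubbard model on a torus, with hopping $t>0$ and with second and third neighbor hoppings $t',t''\ge0$ of the frustrating sign. Its energy in a normalized state is

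$$-4t+4t'+4t''+\tfrac12\left(t{\cal D}^{(1)}-t'{\cal D}^{(2)}-t''{\cal D}^{(3)}\right).$$

If $8t'+36t''<t$, the ground states are exactly those with ${\cal D}^{(1)}=0$. These are the ground states for $t'=t''=0$, which by Nagaoka's theorem [9,10] form one multiplet of maximal spin. For $t''=0$ the proved range is $t'<t/8$. The numerical threshold is about $0.21\,t$ [15].

## 3 Spectrum for a single hole

We first examine how the spectrum depends on $k$ and $\Phi$. The operator $H$ is the direct integral of the norm continuous family $H(k)$, so ${\rm spec}\,H(k)\subset{\rm spec}\,H$.

Conversely, let $E\in{\rm spec}\,H$ in some background, and let $\delta>0$. Replace $w_k$ in $w(a-2P)w$ by a real trigonometric polynomial close enough that the new operator $H'$ obeys $\|H-H'\|\le\delta$. This holds in every background and at every momentum. There is a unit vector with the hole in a finite region on which $H'-E$ has norm at most $3\delta$. On such vectors $H'$ involves only the sites of a finite box $\Lambda$. Hence there is a unit vector $\phi$, describing the hole and the spins in $\Lambda$, with $\|(H'-E)\phi\|\le3\delta$.

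Now take any other background. Choose a box $\Lambda'$, disjoint from $\Lambda$, which contains $y_0+(\Lambda-\Lambda)$ for some site $y_0$. The spin Hilbert space factorizes over $\Lambda$, $\Lambda'$ and the rest. Let $\xi$ be the product of $\phi$, of the state of $\Lambda'$ in which only the spin $y_0$ is down, and of any unit vector for the rest.

Then $\xi$ is orthogonal to all its nontrivial translates, since either the hole lies in disjoint boxes or the spin at $y_0$ differs. The same is true of $(H'-E)\xi$. The Bloch sum of $\xi$ at any momentum $k$ therefore has norm 1 per site, and $H'-E$ has norm at most $3\delta$ on it. So $E$ is within $4\delta$ of ${\rm spec}\,H(k)$, and $\delta$ is arbitrary. We have obtained

$$\boxed{{\rm spec}\,H(k)=\Sigma\quad\text{for every }k\text{ and every background.}}\tag{11}$$

Put $E_0=\min\Sigma$. Trial states with finitely many spin operators are dense. As more operators are admitted, the variational band therefore tends to the constant $E_0$ at every $k$, contrary to the expectation expressed in Ref. [1]. That rare spin configurations fix the band edges is an idea of Brinkman and Rice [19].

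To find points of $\Sigma$ we may use the ferromagnetic background. A hole with parallel spin has energy $a\varepsilon_k$, which fills $[0,8a]$. Eq. (2) shows that $H\le8a$. A singlet of momentum $k$ among parallel spins is an eigenvector of $PKP$ with eigenvalue $\frac12[K(\varepsilon_k)+\overline K]$. By Eq. (4) it gives the Emery–Reiter energy [6] $-\lambda_k$, where

$$\frac{\varepsilon_k}{a\varepsilon_k+\lambda_k}+\int\frac{d^2q}{(2\pi)^2}\,\frac{\varepsilon_q}{a\varepsilon_q+\lambda_k}=1 .\tag{12}$$

The root increases continuously with $\varepsilon_k$, from $\lambda_0$ to $\lambda_Q$. We have $\lambda_0>0$ for $a<1$, and we put $\lambda_0=0$ for $a=1$.

If $0<\lambda<\lambda_0$, Eq. (5) and $K_r<0$ give $PKP\ge\frac12\overline K>\frac12$ on the range of $P$. Hence $-\lambda\notin\Sigma$. For all $0<a\le1$, therefore,

$$\boxed{\Sigma\cap[-\lambda_Q,\infty)=[-\lambda_Q,-\lambda_0]\cup[0,8a].}\tag{13}$$

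It remains to decide whether anything lies below $-\lambda_Q$. At $\lambda=\lambda_Q$ the first term of Eq. (6) with $F=K$ equals $\frac12\|s\|^2$. By Eq. (4), $E_0=-\lambda_Q$ if and only if

$${\cal E}(s)=\sum_{r\ne0}t_r{\cal D}_r\ge0\quad\text{for all }s,\qquad t_r=-(-1)^rG_r .\tag{14}$$

Since $\overline\varepsilon=4$ and $\overline{\varepsilon^2}=20$, the Schwarz and Jensen inequalities give

$$\frac4{5a+\lambda}\le\overline K\le\frac4{4a+\lambda}.\tag{15}$$

In particular $\lambda_Q\ge12-8a$.

### 3.1 Ferromagnetic case

Let $a\le1/5$, that is $U_d\le5\Delta/4$, and take $\lambda=\lambda_Q$. Then $\rho\le1/56$. The following argument holds on $\mathbb Z^2$ and on the tori, where the integral in Eq. (12) becomes a sum.

Call an even vector $r$ far if it cannot be reached in two steps. For far $r$ and a unit vector $e$, the sites $x,\ x+e,\ x+r,\ x+r-e$ are distinct. Eq. (8) then gives

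$${\cal D}_r\le8({\cal D}_e+{\cal D}_{r-e}).\tag{16}$$

We insert this in $G_r{\cal D}_r=\rho\sum_eG_{r-e}{\cal D}_r$ and sum over far $r$. By the symmetry of the square, the four terms ${\cal D}_e$ get the same coefficient. The vector $r-e$ is odd and is not a unit vector, and each such vector arises at most four times. Denoting the sum over these vectors by $\sum'$, we get

$$\sum_{\rm far}G_r{\cal D}_r\le2\Big(\sum_{\rm far}G_r\Big){\cal D}^{(1)}+32\rho\,{\sum_r}'G_r{\cal D}_r .$$

Together with Eq. (10), this yields

$${\cal E}\ge c\,{\cal D}^{(1)}+(1-32\rho){\sum_r}'G_r{\cal D}_r,\qquad c=G_{(1,0)}-8G_{(1,1)}-36G_{(2,0)}-2\sum_{\rm far}G_r .$$

We bound $c$ with Eq. (7). First, $G_{(1,0)}\ge\rho^2$. The two-step walks subtract $(8\cdot2+36)\rho^3$. After averaging over equivalent end points, each of the $4^n$ walks of even length $n\ge4$ subtracts at most $9\rho^{n+1}$. Hence

$$c\ge\rho^2\left(1-52\rho-\frac{2304\rho^3}{1-16\rho^2}\right)>\frac{\rho^2}{20}.$$

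So Eq. (14) holds, and at every momentum and in every background

$$\boxed{{\rm spec}\,H(k)=[-\lambda_Q,-\lambda_0]\cup[0,8a]\qquad(\Delta<U_d\le5\Delta/4).}\tag{17}$$

On a torus we can also find all ground states. If ${\cal E}(s)=0$, then ${\cal D}_r=0$ for all odd $r$, and hence for all $r$ by Eqs. (10) and (16). For any three distinct sites it follows that

$$s_x=X_{xy}X_{yz}X_{zx}s_x=X_{yz}s_x .$$

Thus $s_x$ is symmetric in the $N-1$ remaining spins, and it determines every other $s_y$. The ground states form a single multiplet, of spin $(N-1)/2$ and momentum $Q$.

This fixes the spin pattern around the hole. Let $u(r)$ be the Fourier transform of $u_q=w_q/(a\varepsilon_q+\lambda_Q)$, and let $\Phi_\uparrow$ be the state with all spins up. The highest member of the multiplet is

$$\sum_{i,x}(-1)^xu(i-x)\,(f^\dagger_{i\uparrow}S^-_x-f^\dagger_{i\downarrow})\,\Phi_\uparrow .$$

With $n_i$ the hole occupation, it has

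$$\frac{\langle n_iS^z_j\rangle}{\langle n_i\rangle}=\frac12-\frac{u(i-j)^2}{u_Q^2+\sum_ru(r)^2}.$$

Since $\lambda_Q>8a$, the function $u_q$ is largest at $Q$, so $\sum_ru(r)^2\le u_Q^2$ and the correlation is never negative. The staggered pattern of the trial state of Ref. [1] is absent from this ground state.

### 3.2 Strongly frustrated case

Let $a\ge9/10$, that is $U_d\ge10\Delta$. Nonmagnetic polarons were proposed early as competitors of the ferromagnet at large $U_d$ [20]. We prove the instability with one long spin wave, as in Refs. [14,16].

At $\lambda=7a$, Eq. (15) gives $K(8)+\overline K\le(\frac8{15}+\frac4{11})/a<1$. Thus $\lambda_Q<7a$, and $\rho>1/11$ at $\lambda=\lambda_Q$.

In the ferromagnet, give the amplitude $e^{iqj_1}b(x-j)$ to the state with the vacancy at $x$ and one reversed spin at $j$. Per site,

$${\cal E}=\sum_{r\ne0}t_r\Big\{\sum_{y\ne0,-r}|b(y)-b(y+r)|^2+|e^{iqr_1}b(-r)-b(r)|^2\Big\}.$$

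With $e=(1,0)$, choose $b(y)=1+iq\theta(\delta_{y,e}-\delta_{y,-e})$. Expanding in $q$,

$${\cal E}=q^2\Big[\sum_rt_rr_1^2-8\theta t_e+4\theta^2\Big(\sum_{r\neq0}t_r+t_e+t_{2e}\Big)\Big]+O(q^3).$$

Put $M=4+1/\rho$ and $z=M^2G_e$. The Fourier transform of $G$ near $Q$ gives $\sum t_rr_1^2=2/M^2$ and $\sum_{r\ne0} t_r=G_0-1/M$. Moreover $G_0=\rho(1+4G_e)$ and $G_{2e}\ge\rho G_e$. For $\theta=1/(2z)$, the square bracket is therefore at most

$$-\frac{2z^2-(1+3\rho)z-4-16\rho}{M^2z^2}.\tag{18}$$

Write $\rho=\frac1{11}+\delta$. Counting walks of up to five steps gives

$$z\ge(1+4\rho)^2(1+9\rho^2+100\rho^4)>2+10\delta .$$

The last inequality holds because the polynomial exceeds 2 at $\delta=0$ and has slope greater than 10. The numerator in Eq. (18) increases with $z$ for $z\geq2$, and it equals $\frac{498}{11}\delta+170\delta^2$ at $z=2+10\delta$. So ${\cal E}<0$ for a fixed small $q$.

To normalize the state, multiply $b$ by a function equal to 1 for $|y|\le\ell$, to $\ln(\ell^2/|y|)/\ln\ell$ up to $|y|=\ell^2$, and to 0 beyond. Since $t_r$ decays exponentially, this changes ${\cal E}$ by $O(1/\ln\ell)$. For large $\ell$, a narrow wave packet in the spin wave momentum then violates Eq. (14). Hence

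$$\boxed{E_0<-\lambda_Q\qquad(U_d\ge10\Delta).}\tag{19}$$

By the implicit function theorem $\lambda_Q$ is analytic in $a$. Eqs. (17) and (19) therefore imply that $E_0(a)$ has a singular point between $a=1/5$ and $a=9/10$.

### 3.3 Intermediate case

The cluster inequalities also bound $E_0$ where Eq. (14) is undecided. Apply Eq. (6) to $F=60\varepsilon-\varepsilon^2$. For $\|s\|=1$, Eq. (10) gives

$$(\tilde s,F\tilde s)=318-\tfrac14\left(52{\cal D}^{(1)}-2{\cal D}^{(2)}-{\cal D}^{(3)}\right)\le318=F(\varepsilon_*),$$

where $\varepsilon_*=30-\sqrt{582}<5.876$.

We have $dK/dF=\lambda/[(a\varepsilon+\lambda)^2(60-2\varepsilon)]$. This is positive and decreasing on $0\le\varepsilon\le8$ whenever $\lambda\le36a$. In that case $K$ is an increasing concave function of $F$, and Jensen's inequality gives $PKP\le K(\varepsilon_*)$.

Choose $\lambda=(2-a)\varepsilon_*$, so that $K(\varepsilon_*)=\frac12$. The condition $\lambda\le36a$ holds for $a\ge2/7$, and Eq. (4) yields

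$$-(30-\sqrt{582})(2-a)\le E_0\le-\lambda_Q\qquad(a\ge2/7).$$

At $a=2/3$, Eq. (15) shows that $K(8)+\overline K>1$ for $\lambda=7.40$. Restoring $g$,

$$\boxed{-7.84\,g<E_0<-7.40\,g\qquad(U_d=3\Delta).}\tag{20}$$

This holds at every momentum and in every background. For comparison, the paramagnetic band of Ref. [1] runs from $-6.31\,g$ at $(\pi,\pi)$ to $-3.17\,g$ at $(0,0)$.

### 3.4 Long wavelength case

Eq. (11) concerns the spectrum, and says nothing about how the spectral weight is distributed in it. Near $k=0$ the weight can be located as well. Let $\Phi$ be rotationally invariant, with a bounded structure factor $S(q)$. Write

$$(a-2P_0)^{-1}=m+\nu\,\vec\tau\cdot\vec S_0,\qquad m=\frac{3-2a}{2a(2-a)},\qquad \nu=\frac1{a(2-a)} .$$

The bare hole is $\chi=|\!\uparrow\rangle\otimes\Phi$. In the vector $\zeta=\nu\,\vec\tau\cdot\vec S_0\,\chi$, the momentum $\hat q$ has the density $\nu^2S(q)$.

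Let $\zeta_<$ be the part of $\zeta$ with $\varepsilon_{k-\hat q}\le\varepsilon_k^2$, and let $\zeta_>$ be the rest. Abbreviate $w_{k-\hat q}$ by $w$. Then $\|\zeta_<\|=O(k^2)$ and $\|w^{-1}\zeta_>\|^2=O(|\ln|k||)$. For $\psi=\chi+(w_k/m)\,w^{-1}\zeta_>$ and $E=\varepsilon_k/m$, Eq. (3) gives

$$(H(k)-E)\psi=-\frac{w_k}m\left[w(a-2P_0)\zeta_<+E\,w^{-1}\zeta_>\right].$$

Hence $\|\psi-\chi\|^2=O(k^2|\ln|k||)$ and $\|(H(k)-E)\psi\|^2=O(k^6|\ln|k||)$. By Chebyshev's inequality, for any fixed $\kappa>0$, all the weight of the bare hole except $O(k^2|\ln|k||)$ lies within $\kappa k^2$ of

$$E(k)=\frac{2a(2-a)}{3-2a}\,\varepsilon_k .\tag{21}$$

This dispersion belongs to the upper interval of Eq. (13). It holds for all $0<a\le1$, and its coefficient does not depend on the spin correlations.

## 4 Conclusion

We have shown that the one-hole spectrum of the spin-hole model is independent of the momentum and of the background, and we have determined it exactly above the ferromagnetic polaron energy. For $U_d\le5\Delta/4$ nothing lies below that energy. This rests on an extension of Nagaoka's theorem to frustrated hopping, valid in every volume considered. For $U_d\ge10\Delta$ the ferromagnet is unstable, so the model has a ground state transition which its nearest neighbor one-band reduction lacks.

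The pairing of two holes suggested in Ref. [1] does not occur as a zero temperature bound state. For two holes, Eq. (1) is a sum of two copies of $H$, each bounded below by $E_0$. Two distant copies of the state $\phi$ of Section 3 already approach $2E_0$.

We have not decided whether $E_0=-\lambda_Q$ for $5\Delta/4<U_d<10\Delta$. This range contains the usual cuprate parameters, where we obtain only bounds such as Eq. (20). We have also not computed the distribution of weight in the lower band, for which the variational dispersion may remain a useful guide. Superexchange, which gives the spin configurations an energy, is outside the model treated here.

## References

[1] A. Belkasri and J. L. Richard, *Motion of a single hole in a disordered magnetic background*, preprint CPT-94/P.3058 (1994).

[2] J. Bała, A. M. Oleś and J. Zaanen, Phys. Rev. B **54**, 10161 (1996).

[3] A. F. Barabanov, R. O. Kuzian, L. A. Maksimov and E. Žąsinas, arXiv:cond-mat/9702125.

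[4] B. Lau, M. Berciu and G. A. Sawatzky, Phys. Rev. Lett. **106**, 036401 (2011).

[5] H. Ebrahimnejad, G. A. Sawatzky and M. Berciu, Nature Phys. **10**, 951 (2014).

[6] V. J. Emery and G. Reiter, Phys. Rev. B **38**, 4547 (1988).

[7] F. C. Zhang, Phys. Rev. B **39**, 7375 (1989).

[8] F. C. Zhang and T. M. Rice, Phys. Rev. B **37**, 3759 (1988).

[9] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[10] H. Tasaki, Phys. Rev. B **40**, 9192 (1989).

[11] B. J. Powell, arXiv:1702.04442.

[12] M. Sigrist, H. Tsunetsugu and K. Ueda, Phys. Rev. Lett. **67**, 2211 (1991).

[13] M. Kollar, R. Strack and D. Vollhardt, Phys. Rev. B **53**, 9225 (1996).

[14] A. M. Oleś and P. Prelovšek, Phys. Rev. B **43**, 13348 (1991).

[15] F. T. Lisandrini, B. Bravo, A. E. Trumper, L. O. Manuel and C. J. Gazza, Phys. Rev. B **95**, 195103 (2017).

[16] Y. Zhang and C. D. Batista, arXiv:2607.20726.

[17] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

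[18] H. Park, K. Haule, C. A. Marianetti and G. Kotliar, Phys. Rev. B **77**, 035107 (2008).

[19] W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970).

[20] L. I. Glazman and A. S. Ioselevich, JETP Lett. **47**, 547 (1988); A. F. Barabanov, L. A. Maksimov and G. V. Uimin, JETP Lett. **47**, 622 (1988).
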